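\documentclass[12pt,a4paper]{amsart}
\allowdisplaybreaks[1]
\usepackage{amssymb}
\usepackage{shuffle}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CSF}{\mathrm{CSF}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\fH}{\mathfrak{H}}
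\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Partial shifts of $t$-adic SMZVs and CSF]{Partial shifts of $t$-adic symmetric multiple zeta values and the cyclic sum formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cyclic sum formula of Hirose, Murahara and Ono concerns infinite series of $t$-adic symmetric multiple zeta values in which the first entry of the index is shifted. It reduces a cyclic sum of such series to finitely many terms.
We prove a finite reduction for every index and every set of shifted entries, without cyclic summation. The reduction is explicit and holds exactly for every regularization. Modulo $\zeta(2)$ it has integer coefficients, and in this form it also holds for $\boldsymbol{p}$-adic finite multiple zeta values. The exact identities form a basis of all linear relations among the shifted series.

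We also extend the sandwiched cyclic sum formula of Hirose and Sato for refined symmetric multiple zeta values to all orders in $t$ and to every regularization.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Multiple zeta values and $t$-adic symmetric multiple zeta values}

An index is a possibly empty tuple $\bk=(k_1,\dots,k_r)$ of positive integers. Its depth is $r$ and its weight is $\wt(\bk):=k_1+\dots+k_r$. For a positive integer $N$, put
\[
\zeta_{<N}(\bk):=\sum_{0<n_1<\dots<n_r<N}\frac1{n_1^{k_1}\cdots n_r^{k_r}},\qquad \zeta_{<N}(\varnothing):=1 .
\]
If $k_r\ge2$, the limit as $N\to\infty$ is the multiple zeta value (MZV) $\zeta(\bk)$. Let $\cZ$ be the $\bQ$-algebra of MZVs, and let $\zeta^*(\bk)\in\cZ$ be the constant term of the harmonic regularization \cite{IKZ06}. We write $\fH^1$ for the $\bQ$-vector space with basis the indices, and extend all functions of indices linearly. The index made of $m$ ones is $\{1\}^m$, and $\bk^\star\in\fH^1$ is the sum of the indices obtained from $\bk$ by changing any set of commas into plus signs.

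Set
\[
\zeta^-(\bk):=(-1)^{\wt(\bk)}\sum_{l_1,\dots,l_r\ge0}\prod_{j=1}^r\binom{k_j+l_j-1}{l_j}\,
\zeta^*(k_r+l_r,\dots,k_1+l_1)\,t^{l_1+\dots+l_r}.
\]
Jarossay's $t$-adic symmetric multiple zeta value ($t$-adic SMZV) \cite{Jar19} is
\[
\zeta^*_{\hS}(\bk):=\sum_{\bk=(\bk',\bk'')}\zeta^*(\bk')\zeta^-(\bk'')\in\cZ[[t]],
\]
and $\zeta_{\hS}(\bk)$ denotes its class in $(\cZ/\zeta(2)\cZ)[[t]]$. It is the real counterpart of the $\bp$-adic finite multiple zeta value \cite{Ros15}
\[
\zeta_{\hA}(\bk):=(\zeta_{<p}(\bk))_p\in\hA:=\varprojlim_n\Bigl(\prod_p\bZ/p^n\bZ\Big/\bigoplus_p\bZ/p^n\bZ\Bigr),
\]
with $t$ corresponding to $\bp:=(p)_p$. Several other regularizations are in use. The next definition lets us treat them together.

\begin{defn}
For $f=\sum_{m\ge0}f_mY^m\in\bC[[Y]]$ and an index $\bk$, let
\[
\zeta^f_{\hS}(\bk):=\sum_{\bk=(\bk',\{1\}^m,\bk'')}f_m\,\zeta^*(\bk')\,\zeta^-(\bk'')\in\bC[[t]].
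\]
\end{defn}

\begin{rem}\label{rem:f}
The choices $f=1$, $f=\pi Y/\sin\pi Y$ and $f=e^{-\pi iY}$ give, respectively, the harmonic regularized, the shuffle regularized and the refined values (the last are the $\widehat\xi$-values of \cite{TT}). For $f=\sin(\pi Y)/\pi Y$, the series $\zeta^f_{\hS}(\bk^\star)$ is the Kaneko--Yamamoto type star value $\zeta^{\star,KY}_{\hS}(\bk)$ of \cite{HMO21}. See Section 3.2.
\end{rem}

\subsection{Marked indices}

A \emph{marked index} $w$ is an index $(k_1,\dots,k_r)$ together with a subset $I\subset\{1,\dots,r\}$. We put a bar on $k_i$ for $i\in I$, as in $(1,\bar2,2)$. Let $\fM\supset\fH^1$ be the $\bQ$-vector space with basis the marked indices.

\begin{defn}[Partial shifts]
For a marked index $w$ as above, let
\[
\iota(w):=\sum_{\substack{l_1,\dots,l_r\ge0\\ l_i=0\ (i\notin I)}}\ \prod_{i\in I}(-1)^{k_i}\binom{k_i+l_i-1}{l_i}t^{l_i}
\sum_{\square}(k_1+l_1\,\square\cdots\square\,k_r+l_r)\in\fH^1[[t]].
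\]
Here the $i$-th box is a comma or a plus sign if $i\in I$ and $i+1\notin I$, and is a comma otherwise. We define $\zeta^f_{\hS}(w)$, $\zeta_{\hS}(w)$ and $\zeta_{\hA}(w)$ by applying these maps to $\iota(w)$ term by term, with $t=\bp$ in the last case.
\end{defn}

The origin of this definition is the expansion of $(t-n)^{-k}$ in powers of $t/n$. The corresponding finite sum is
\[
\zeta_{<N}(w):=\sum_{0<n_1,\dots,n_r<N}\ \prod_{i\notin I}\frac1{n_i^{k_i}}\prod_{i\in I}\frac1{(N-n_i)^{k_i}},
\]
where we impose $n_i\le n_{i+1}$ if $i\in I$ and $i+1\notin I$, and $n_i<n_{i+1}$ otherwise.

\section{Main results}
\subsection{Reduction of partial shifts}

The cyclic sum formula is due to Hoffman and Ohno \cite{HO03} for MZVs, to Ohno and Wakabayashi \cite{OW06} for the star values, and to Kawasaki \cite{Kaw19} in $\hA$. To recall the $t$-adic version, let $\bk=(k_1,\dots,k_r)$ be a non-empty index. Reading subscripts modulo $r$, put
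\[
\bk_i:=(k_{i+1},\dots,k_{i+r}),\qquad \bk_i':=(k_{i+1},\dots,k_{i+r-1}).
\]
Let $\delta_{\bk}$ be $1$ if $\bk=\{1\}^r$ and $0$ otherwise.

\begin{thm}[Hirose--Murahara--Ono \cite{HMO21}]\label{thm:HMO}
If $\wt(\bk)=k$, then
\begin{align*}
\sum_{i=1}^r\sum_{j=0}^{k_i-2}\zeta^{\star,KY}_{\hS}(j+1,\bk_i',k_i-j)
&=\sum_{i=1}^r\sum_{j\ge0}\zeta^{\star,KY}_{\hS}(j+1,\bk_i)t^j+k\zeta^{\star,KY}_{\hS}(k+1)\\
&\qquad-\delta_{\bk}(1+(-1)^{k+1})k\zeta(k+1).
\end{align*}
\end{thm}

The infinite series here come from $-\iota(\bar1,\bk_i^\star)$. Thus Theorem \ref{thm:HMO} treats a single marked entry, equal to $1$ and in the first position, and only after a sum over rotations. It has a $q$-analogue by Takeyama and Tasaka \cite{TT} and an $(s,t)$-adic version by Hirose and Kawamura \cite{HK}, both with the same cyclic sum. Our first result removes all these restrictions.

\begin{thm}\label{main1}
There is an explicit linear map $D\colon\fM\to\fH^1$, defined in \eqref{eq:D}, with the following properties. Let $w$ be a marked index of weight $k$ and depth $r$.
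\begin{enumerate}
\item $D(w)$ is a $\bZ$-linear combination of indices of weight $k$ and depth at most $r$, and $\zeta_{<N}(w)=\zeta_{<N}(D(w))$ for every $N\ge1$.
\item For every $f$ with $f(0)=1$, we have in $\bC[[t]]$
\begin{equation}\label{eq:main}
\zeta^f_{\hS}(w)=\zeta^f_{\hS}(D(w))+\sum_{\wt(\bl)<k}c^f_{w,\bl}\,\zeta^f_{\hS}(\bl).
\end{equation}
The constants $c^f_{w,\bl}$ are given by \eqref{eq:c}. They lie in $\zeta(2)\cZ$ if $f_m\in\zeta(2)\cZ$ for all $m\ge1$.
\item We have $\zeta_{\hS}(w)=\zeta_{\hS}(D(w))$ and $\zeta_{\hA}(w)=\zeta_{\hA}(D(w))$.
\end{enumerate}
\end{thm}

For example, $D(\bar2,2)=(4)-4(1,3)$, and $w=(1,\bar2,2)$ gives
\begin{align*}
\sum_{l\ge0}(l+1)\bigl(\zeta_{\hS}(1,l+2,2)+\zeta_{\hS}(1,l+4)\bigr)t^l
&=\zeta_{\hS}(4,1)+\zeta_{\hS}(3,2)-2\zeta_{\hS}(2,3)-4\zeta_{\hS}(1,4)\\
&\quad-4\zeta_{\hS}(1,3,1)-\zeta_{\hS}(1,2,2)-6\zeta_{\hS}(1,1,3).
\end{align*}

Our second result says that Theorem \ref{main1} accounts for every exact linear identity among partial shifts, Theorem \ref{thm:HMO} being one of them. It needs no hypothesis on the transcendence of MZVs.

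\begin{thm}\label{main2}
Let $f(0)=1$. The series $\zeta^f_{\hS}(\bl)$, for unmarked indices $\bl$, are linearly independent over $\bC(t)$. Hence the identities \eqref{eq:main}, for $w$ with at least one mark, form a basis of the space of all $\bC(t)$-linear relations among the series $\zeta^f_{\hS}(w)$.

For $u\in\fM$ homogeneous of weight $k$, the following are equivalent:
\begin{enumerate}
\item[(a)] $D(u)=0$;
\item[(b)] $\zeta_{<N}(u)=0$ for all $N$;
\item[(c)] $\zeta^f_{\hS}(u)$ is a $\bC(t)$-linear combination of series $\zeta^f_{\hS}(w)$ with $\wt(w)<k$.
\end{enumerate}
\end{thm}

Let $\fR\subset\fH^1[[t]]$ be the $t$-adic closure of the $\bQ[[t]]$-span of the elements $\iota(w)-D(w)$. By Theorem \ref{main1}, it consists of relations for both $\zeta_{\hS}$ and $\zeta_{\hA}$. Let $*$ and $\shuffle$ be the harmonic and shuffle products.

\begin{cor}\label{cor}
The space $\fR$ is an ideal for $*$, and
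\begin{equation}\label{eq:sh}
D(\bk,\bar l_s,\dots,\bar l_1)=\bk\shuffle(l_1,\dots,l_s).
\end{equation}
Thus $\fR$ contains the ideal generated by the $t$-adic double shuffle relations.
\end{cor}

\begin{rem}
Besides the cyclic sum formula, the following instances of Theorem \ref{main1} were known. When the marks form a final segment, part (3) is, by \eqref{eq:sh}, the shuffle relation of Jarossay \cite{Jar19}; see also \cite{OSY21}. The formula of Maesaka, Seki and Watanabe \cite{MSW} evaluates $\zeta_{<N}$ on particular sums of marked indices whose marked entries all equal $1$, and Ishida \cite{Ish} recently proved its counterpart for $\zeta_{\hS}$. The $\zeta^\diamondsuit$-values of Hirose, Maesaka, Seki and Watanabe \cite{HMSW} are further sums of this kind. They are reduced there to unmarked sums by a difference equation in $N$, and we follow that strategy.
\end{rem}

\begin{rem}
Theorem \ref{main2} concerns exact relations among finitely many partial shifts. We do not prove that $\fR$ contains every motivic relation for $\zeta_{\hS}$ in $\fH^1[[t]]$. By Corollary \ref{cor}, this would follow from the same statement for the $t$-adic double shuffle relations.
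\end{rem}

\subsection{Cyclic sum formulas}

Our last result is a family in closed form that contains Theorem \ref{thm:HMO}. For integers $k,l\ge0$ and an index $\bmm$, put
\[
[k;\bmm;l]:=\Bigl(\sum_{h=1}^k-\sum_{h=1}^l\Bigr)(h,\bmm,k+l+1-h)\in\fH^1 .
\]
For a non-empty index $\bk$ of depth $r$ and any index $\bl$, define an element of $\fM$ by
\begin{align*}
\CSF(\bk;\bl):={}&\sum_{i=1}^r\ \sum_{\substack{\bl=(\bl',l,\bl'')\\ l\ge0}}\bigl(\bl',\,[k_i;\bk_i';l]+[0;\bk_i;l],\,\bl''\bigr)\\
&-\sum_{i=1}^r\bigl\{(\bk_i,1,\bl)+(\bk_i',k_i+1,\bl)\bigr\}+\sum_{i=1}^r(\bl,\bar1,\bk_i).
\end{align*}
A decomposition with $l=0$ means a decomposition $\bl=(\bl',\bl'')$.

\begin{thm}\label{main3}
We have $D(\CSF(\bk;\bl))=0$, so $\zeta_{\hS}$ and $\zeta_{\hA}$ vanish on $\CSF(\bk;\bl)$. Moreover, for every $f\in\bC[[Y]]$,
\[
\zeta^f_{\hS}(\CSF(\bk;\bl))=\delta_{\bk}\,\zeta^g_{\hS}(\bl),
\]
where $g(Y)$ is the coefficient of $\varepsilon^r$ in the power series
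\[
r\pi\,\frac{f(\varepsilon)-f(Y)\cos\pi(Y-\varepsilon)}{\sin\pi(Y-\varepsilon)}\in\bC[[Y,\varepsilon]].
\]
\end{thm}

\begin{rem}
Theorem \ref{thm:HMO} is the case $\bl=\varnothing$, $f=\sin(\pi Y)/\pi Y$ (see Section 5.3). The idea of inserting a cyclic sum into a second index is due to Hirose and Sato \cite{HS}. For $f=e^{-\pi iY}$ we have $g=0$, and putting $t=0$ gives their sandwiched cyclic sum formula for refined SMZVs \cite[Example 1.1]{HS}, which they obtain from iterated integrals.
\end{rem}

The rest of the paper is arranged as follows. Section 3 defines $D$ and collects the facts on regularization and on the KZ associator that we need. Section 4 proves Theorems \ref{main1} and \ref{main2} and Corollary \ref{cor}. Section 5 proves Theorem \ref{main3}.

\section{Preliminaries for the proofs}
\subsection{Algebraic setup}

Let $\cU$ be the algebra of non-commutative power series in variables $a_k,b_k$ $(k\ge1)$ of weight $k$, completed by weight. The coefficient ring will be clear from the context. For $X\in\cU$ and a marked index $w$, let $\langle X,w\rangle$ be the coefficient in $X$ of the monomial obtained from $w$ by $k\mapsto a_k$, $\bar k\mapsto b_k$. Put
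\[
A(u):=1+\sum_{k\ge1}\frac{a_k}{u^k},\qquad B(v):=1+\sum_{k\ge1}\frac{b_k}{v^k},\qquad
H_N:=\prod_{n=1}^{N-1}B(N-n)A(n).
\]
Products are written from left to right, starting at the lower limit. Then $\langle H_N,w\rangle=\zeta_{<N}(w)$. Define $y_m$ by the expansion in powers of $t/u$
\begin{equation}\label{eq:y}
B(t-u)A(u)=1+\sum_{m\ge1}y_mu^{-m}.
\end{equation}
Then $y_1=a_1-b_1$, and the coefficient of $(m_1,\dots,m_d)$ in $\iota(w)$ is $\langle y_{m_1}\cdots y_{m_d},w\rangle$.

For $\tau\ne0$, let $\varphi_\tau$ be the continuous algebra endomorphism of $\cU$ given by
\begin{align*}
\varphi_\tau(a_j)&:=a_j+\sum_{k\ge j,\ l\ge1}\binom{k+l-j-1}{l-1}\frac{a_kb_l}{\tau^{k+l-j}},\\
\varphi_\tau(b_j)&:=b_j+\sum_{k\ge1,\ l\ge j}\binom{k+l-j-1}{k-1}\frac{a_kb_l}{\tau^{k+l-j}}.
\end{align*}
Define $\psi_\tau$ in the same way with $b_la_k$ in place of $a_kb_l$. Both maps are the identity plus terms that raise the weight, so they are invertible. Both fix $y_1$. Put $R_\tau:=\varphi_\tau\circ\psi_\tau^{-1}$.

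\begin{lem}\label{lem:R}
If $u+v=\tau$ and $uv\tau\neq0$, then $R_\tau(B(v)A(u))=A(u)B(v)$.
\end{lem}
\begin{proof}
By the partial fraction decomposition
\[
\frac1{u^kv^l}=\sum_{j=1}^k\binom{k+l-j-1}{l-1}\frac1{\tau^{k+l-j}u^j}+\sum_{j=1}^l\binom{k+l-j-1}{k-1}\frac1{\tau^{k+l-j}v^j},
\]
the element $A(u)+B(v)-1$ is sent to $A(u)B(v)$ by $\varphi_\tau$ and to $B(v)A(u)$ by $\psi_\tau$.
\end{proof}

This exchange of two factors with different poles is a formal version of the refactorization of rational matrices used for Yang--Baxter maps \cite{Ves03} and for discrete isomonodromy transformations \cite{Bor04}.

Define a linear operator on $\cU$ by
\[
M(\tau)(X):=B(\tau)\,R_\tau(X)\,A(\tau),
\]
and expand it as $M(\tau)=\mathrm{id}+\sum_{j\ge1}\tau^{-j}M_j$. The operator $M_j$ has integer coefficients, raises the weight by exactly $j$, and raises the number of letters by at least one. For $\bl=(l_1,\dots,l_d)$, put $M_{\bl}:=M_{l_d}\circ\dots\circ M_{l_1}$. We define
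\begin{equation}\label{eq:D}
D(w):=\sum_{\bl}\langle M_{\bl}(1),w\rangle\,\bl .
\end{equation}

\subsection{Regularization}

If $X$ depends on a large parameter $N$, then $X=\tO(\epsilon)$ means that each coefficient of $X$ is $O(\epsilon\log^JN)$, for some $J$ depending on the coefficient. When $X$ involves $t$, this refers to each Taylor coefficient. By Cauchy's formula, it is enough to have the estimate uniformly for $|t|\le1/4$. Put $T_N:=\log N+\gamma$, where $\gamma$ is Euler's constant.

By \cite{IKZ06}, we have $\zeta_{<N+1}(\bk)=\zeta^*(\bk;T_N)+\tO(1/N)$, where
\begin{equation}\label{eq:T}
\zeta^*(\bk;T)=\sum_{\bk=(\bk',\{1\}^m)}\zeta^*(\bk')\frac{T^m}{m!}.
\end{equation}
Put $Z_+:=\sum_{\bk}\zeta^*(\bk)a_{k_1}\cdots a_{k_r}$ and $Z_-:=\sum_{\bk}\zeta^-(\bk)a_{k_1}\cdots a_{k_r}$. It follows that
\begin{equation}\label{eq:asy}
\begin{aligned}
A(1)A(2)\cdots A(N)&=Z_+e^{T_Na_1}+\tO(1/N),\\
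A(t-N)\cdots A(t-2)A(t-1)&=e^{-T_Na_1}Z_-+\tO(1/N).
\end{aligned}
\end{equation}
By definition,
\begin{equation}\label{eq:gen}
\zeta^f_{\hS}(\bk)=\langle Z_+f(a_1)Z_-,\bk\rangle .
\end{equation}
In \eqref{eq:asy} we may substitute $y_m$ for $a_m$. We may also reverse the order of all products and substitute $b_m$ or $M_m$. In each case, a given coefficient involves only finitely many indices.

We can now justify Remark \ref{rem:f}. Let $\Gamma_1(x):=\Gamma(1+x)e^{\gamma x}$. The shuffle regularized value arises from \eqref{eq:T} on replacing $T^m/m!$ by the coefficient of $x^m$ in $\Gamma_1(x)$ \cite[Theorem 1]{IKZ06}. The Kaneko--Yamamoto value arises from $\zeta^*(\bk^\star;T)$ in the same way, using $\Gamma_1(-x)^{-1}$ \cite[Corollary 4.7]{KY18}. If series $h_+$ and $h_-$ are used in this manner in the two factors of $\zeta^*_{\hS}$, the result is $\zeta^f_{\hS}$ with $f(Y)=h_+(Y)h_-(-Y)$. Now $\Gamma_1(Y)\Gamma_1(-Y)=\pi Y/\sin\pi Y$, and $\star$ commutes with splitting, reversing and shifting an index. The refined values use $h_\pm(x)=e^{\mp\pi ix/2}$.

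The next lemma is used to compare long products. We write $|X|$ for the series of absolute values of the coefficients of $X$.

\begin{lem}\label{lem:prod}
Let $X_1,\dots,X_m$ and $X_1',\dots,X_m'$ be series with constant term $1$, all depending on $N$. Suppose that $\sum|X_n-1|$ and $\sum|X_n'-1|$ are $\tO(1)$ and that $\sum|X_n-X_n'|=\tO(\epsilon)$. Then $\prod X_n=\tO(1)$ and $\prod X_n-\prod X_n'=\tO(\epsilon)$.
\end{lem}
\begin{proof}
Every partial product of the $X_n$ is majorized by $\sum_{j\ge0}(\sum_n|X_n-1|)^j=\tO(1)$, and likewise for the $X_n'$. The difference of the two products is $\sum_nX_1\cdots X_{n-1}(X_n-X_n')X_{n+1}'\cdots X_m'$.
\end{proof}

\subsection{The KZ associator}

Put $X_0:=a_1$, $X_1:=-b_1$ and $X_\infty:=-X_0-X_1=-y_1$. For real $x,x'$ in the same component of $\mathbb{R}\setminus\{0,1\}$, let $G(x,x')$ be the solution of
\[
\frac{\partial G}{\partial x'}=G\cdot\Bigl(\frac{X_0}{x'}+\frac{X_1}{x'-1}\Bigr),\qquad G(x,x)=1 .
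\]
We use the following standard facts; see \cite{Dri91,LM96}. There is a series $\Phi(X_0,X_1)$ with constant term $1$ and coefficients in $\cZ$ such that, coefficientwise as $\epsilon,\epsilon'\to+0$,
\begin{equation}\label{eq:KZ}
G(\epsilon,1-\epsilon')=\epsilon^{-X_0}\,\Phi(X_0,X_1)\,\epsilon'^{\,X_1}+O\bigl((\epsilon+\epsilon')|\log\epsilon\epsilon'|^J\bigr).
\end{equation}
It satisfies the hexagon relation
\[
\Phi(X_0,X_\infty)e^{\pi iX_\infty}\Phi(X_\infty,X_1)=e^{-\pi iX_0}\Phi(X_0,X_1)e^{-\pi iX_1}.
\]
Put
\[
\Phi:=\Phi(X_0,X_1),\qquad \Psi^f:=\Phi(X_0,X_\infty)\,f(y_1)\,\Phi(X_\infty,X_1).
\]
The real part of the hexagon relation shows that
\begin{equation}\label{eq:hex}
\Psi^f\equiv\Phi\pmod{\zeta(2)\cZ}\qquad\text{if $f_0=1$ and $f_m\in\zeta(2)\cZ$ for all $m\ge1$.}
\end{equation}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

We show that the generating series of the $\zeta^f_{\hS}(w)$ satisfies the same difference equation as $H_N$. We then compare the two solutions at infinity.

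\subsection{Finite sums}

\begin{proof}[Proof of Theorem \ref{main1} (1)]
The assertions on coefficients, weight and depth follow from the properties of the $M_j$. By Lemma \ref{lem:R},
\[
H_{N+1}=B(N)\Bigl(\prod_{n=1}^{N-1}A(n)B(N-n)\Bigr)A(N)=M(N)(H_N).
\]
Since $H_1=1$, we get
\begin{equation}\label{eq:HN}
H_N=M(N-1)\cdots M(1)(1)=\sum_{\bl}\zeta_{<N}(\bl)M_{\bl}(1).
\end{equation}
Pairing with $w$ gives the result.
\end{proof}

\subsection{The symmetric generating series}

Fix $f$ with $f(0)=1$. For $\operatorname{Re}\tau<1/2$, put
\[
P_L(\tau):=\prod_{n=1}^{L}B(\tau-n)A(n),\qquad Q_L(\tau):=B(L)A(\tau-L)\cdots B(1)A(\tau-1).
\]
Apply \eqref{eq:y} with $u=n$ and with $u=t-n$, and substitute $y_m$ for $a_m$ in \eqref{eq:asy} and \eqref{eq:gen}. For every positive integer $\lambda$, this gives, coefficientwise in $t$,
\begin{equation}\label{eq:lim}
\lim_{L\to\infty}\langle P_L(t)f(y_1)Q_{\lambda L}(t),w\rangle=\zeta_{\hS}^{\lambda^{-Y}f}(w).
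\end{equation}
For unmarked $w$ and $f=\lambda=1$, this is the series expression of \cite{OSY21}.

\begin{lem}\label{lem:S}
The limit $S(\tau):=\lim_{L\to\infty}P_L(\tau)f(y_1)Q_L(\tau)$ exists and is holomorphic for $\operatorname{Re}\tau<1/2$. Coefficientwise, and uniformly in $\tau$,
\begin{equation}\label{eq:tail}
S(\tau)=P_L(\tau)f(y_1)Q_L(\tau)+O\bigl((1+|\tau|)L^{-1}\log^JL\bigr).
\end{equation}
The Taylor series of $\langle S(t),w\rangle$ at $t=0$ is $\zeta^f_{\hS}(w)$, and
\begin{equation}\label{eq:diff}
S(\tau+1)=M(\tau)(S(\tau))\qquad(\operatorname{Re}\tau<-1/2).
\end{equation}
\end{lem}
\begin{proof}
We have $|\tau-n|\ge n/2$ for $n\geq1$. So the coefficients of $P_L$ and $Q_L$ are $O(\log^JL)$, uniformly in $\tau$. Also, $B(\tau-L)A(L)$ and $B(L)A(\tau-L)$ equal $1+y_1/L$ and $1-y_1/L$, respectively, up to $O((1+|\tau|)L^{-2})$. Since $y_1$ commutes with $f(y_1)$, two consecutive terms of the sequence differ by $O((1+|\tau|)L^{-2}\log^JL)$. This gives locally uniform convergence and \eqref{eq:tail}. The Taylor series is identified by \eqref{eq:lim}.

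By Lemma \ref{lem:R},
\begin{align*}
P_L(\tau+1)&=B(\tau)\,R_\tau(P_L(\tau))\,B(\tau-L)^{-1},\\
Q_L(\tau+1)&=A(\tau-L)^{-1}\,R_\tau(Q_L(\tau))\,A(\tau).
\end{align*}
The two inverses are $1+O(1/L)$, and $R_\tau$ fixes $f(y_1)$. Letting $L\to\infty$ gives \eqref{eq:diff}.
\end{proof}

Put $Z_b:=\sum_{\bk}\zeta^*(\bk)b_{k_r}\cdots b_{k_1}$.

\begin{lem}\label{lem:infty}
As $N\to\infty$, uniformly for $|t|\le1/4$,
\begin{align*}
H_N&=Z_+e^{T_Na_1}\,\Phi\,e^{T_Nb_1}Z_b+\tO(N^{-1/2}),\\
S(t-N)&=Z_+e^{T_Na_1}\,\Psi^f\,e^{T_Nb_1}Z_b+\tO(N^{-1/2}).
\end{align*}
\end{lem}
\begin{proof}
Let $K:=\lfloor\sqrt N\rfloor$ and $\epsilon:=K/N$, and write $\approx$ for equality up to $\tO(N^{-1/2})$. All the series below are $\tO(1)$, so such relations can be multiplied.

Cut the product $H_N$ after $n=K$ and after $n=N-K$. In the first part, $B(N-n)=1+O(1/N)$. So this part is $\approx Z_+e^{T_Ka_1}$, by Lemma \ref{lem:prod} and \eqref{eq:asy}. In the same way, the last part is $\approx e^{T_Kb_1}Z_b$. For $K<n\le N-K$, both $B(N-n)A(n)$ and $G(\frac{n-1}N,\frac nN)$ are
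\[
1+\frac{a_1}n+\frac{b_1}{N-n}+O\bigl(n^{-2}+(N-n)^{-2}\bigr).
\]
The errors add up to $O(1/K)$. Hence the middle part is $\approx G(\epsilon,1-\epsilon)\approx\epsilon^{-a_1}\Phi\,\epsilon^{-b_1}$. Since $T_K-\log\epsilon=T_N$, the first formula follows.

For the second, take $L=N^2$. By \eqref{eq:tail}, $S(t-N)\approx P_L(t-N)f(y_1)Q_L(t-N)$. The factors with $n\le K$ again contribute $Z_+e^{T_Ka_1}$ on the left and $e^{T_Kb_1}Z_b$ on the right. For $K<n\le L$, up to $O(n^{-2})$ we have
\begin{align*}
B(t-N-n)A(n)&=1+\frac{a_1}n-\frac{b_1}{N+n}=G\Bigl(-\frac{n-1}N,-\frac nN\Bigr),\\
B(n)A(t-N-n)&=1+\frac{b_1}n-\frac{a_1}{N+n}=G\Bigl(1+\frac nN,1+\frac{n-1}N\Bigr).
\end{align*}
So the middle part is $\approx G(-\epsilon,-N)f(y_1)G(1+N,1+\epsilon)$. After the changes of variable $x\mapsto x/(x-1)$ and $x\mapsto1/x$, formula \eqref{eq:KZ} gives
\[
G(-\epsilon,-N)\approx\epsilon^{-X_0}\Phi(X_0,X_\infty)N^{-X_\infty},\qquad
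G(1+N,1+\epsilon)\approx N^{X_\infty}\Phi(X_\infty,X_1)\epsilon^{X_1}.
\]
As $X_\infty=-y_1$, the middle part is $\approx\epsilon^{-a_1}\Psi^f\epsilon^{-b_1}$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (2) and (3)]
Put $\cM_+:=\sum_{\bl}\zeta^*(\bl)M_{\bl}$ and $\cM_-:=\sum_{\bl}\zeta^-(\bl)M_{\bl}$. From \eqref{eq:asy} and \eqref{eq:gen} we obtain
\begin{align}
M(N-1)\cdots M(1)&=e^{T_NM_1}\cM_++\tO(1/N),\label{eq:M+}\\
M(t-1)\cdots M(t-N)&=\cM_-e^{-T_NM_1}+\tO(1/N),\label{eq:M-}\\
\sum_{\bl}\zeta^f_{\hS}(\bl)M_{\bl}&=\cM_-f(M_1)\cM_+.\label{eq:Mf}
\end{align}
By \eqref{eq:HN}, \eqref{eq:M+} and Lemma \ref{lem:infty},
\[
e^{T_NM_1}\cM_+(1)-Z_+e^{T_Na_1}\Phi e^{T_Nb_1}Z_b\longrightarrow0 .
\]
By \eqref{eq:diff}, we have $S(t)=M(t-1)\cdots M(t-N)(S(t-N))$. Hence \eqref{eq:M-} and Lemma \ref{lem:infty} give
\[
S(t)-\cM_-e^{-T_NM_1}\bigl(Z_+e^{T_Na_1}\Psi^fe^{T_Nb_1}Z_b\bigr)\longrightarrow0 .
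\]
In both limits, each coefficient on the left is a polynomial in $T_N$, and $T_N\to\infty$. So these polynomials vanish identically. Their constant terms give
\begin{equation}\label{eq:two}
\cM_+(1)=Z_+\Phi Z_b,\qquad S(t)=\cM_-(Z_+\Psi^fZ_b).
\end{equation}

The operators $\cM_+$ and $f(M_1)$ are the identity plus terms that raise the weight. So we may define
\begin{equation}\label{eq:c}
C^f:=\cM_+^{-1}f(M_1)^{-1}(Z_+\Psi^fZ_b),\qquad c^f_{w,\bl}:=\langle M_{\bl}(C^f-1),w\rangle .
\end{equation}
The series $C^f$ does not involve $t$ and has constant term $1$. Hence $c^f_{w,\bl}=0$ unless $\wt(\bl)<\wt(w)$. By \eqref{eq:Mf} and \eqref{eq:two},
\[
S(t)=\sum_{\bl}\zeta^f_{\hS}(\bl)M_{\bl}(C^f),
\]
and pairing with $w$ gives \eqref{eq:main}.

Suppose that $f_m\in\zeta(2)\cZ$ for $m\ge1$. The coefficients of $\cM_+^{-1}$ lie in $\cZ$, so \eqref{eq:hex} and \eqref{eq:two} give
\[
C^f\equiv\cM_+^{-1}(Z_+\Phi Z_b)=1\pmod{\zeta(2)\cZ}.
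\]
This proves (2). The case $f=1$ gives (3) for $\zeta_{\hS}$.

For a prime $p$ and $0<n<p$, the expansion \eqref{eq:y} with $t=p$ and $u=n$ converges $p$-adically. So $\zeta_{\hA}(w)=(\zeta_{<p}(w))_p$, and (3) for $\zeta_{\hA}$ follows from (1).
\end{proof}

\subsection{Linear independence}

The following lemma is of a well-known type; compare \cite{Yam13} for multiple harmonic sums and \cite{Bou15} for Hurwitz multiple zeta functions. We include the short proof.

\begin{lem}\label{lem:ind}
Let $E$ be the set of positive integers or the set of negative integers. Let $F_{\bl}\colon E\to\bC$ be functions indexed by the indices $\bl$, such that $F_\varnothing=1$ and
\[
F_{(\bl,j)}(n+1)-F_{(\bl,j)}(n)=n^{-j}F_{\bl}(n)\qquad(n,n+1\in E).
\]
If a finite sum $\sum q_{\bl}(n)F_{\bl}(n)$ with $q_{\bl}\in\bC(t)$ vanishes for almost all $n\in E$, then every $q_{\bl}$ is zero.
\end{lem}
\begin{proof}
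Suppose not. Take a non-trivial relation whose maximal depth $d$ is as small as possible, and among these one with the fewest terms of depth $d$. Then $d\ge1$, and we may assume that $q_{(\bk,j_0)}=1$ for some index $(\bk,j_0)$ of depth $d$.

Subtract the relation at $n$ from the relation at $n+1$. In the result, the coefficient of $F_{\bl}$ is
\[
q_{\bl}(t+1)-q_{\bl}(t)+\sum_jq_{(\bl,j)}(t+1)t^{-j}.
\]
This relation has fewer terms of depth $d$, so it is trivial. Hence the $q_{\bl}$ of depth $d$ are constants, and $q_{\bk}(t+1)-q_{\bk}(t)$ has exactly one pole, at $t=0$. Then $q_{\bk}$ has a pole in $\bZ$. If $n_-\le n_+$ are its extreme integer poles, the difference has poles at both $n_--1$ and $n_+$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
On setting every $b_k$ equal to zero, \eqref{eq:diff} becomes $S(\tau+1)=S(\tau)A(\tau)$. So $F_{\bl}(n):=\langle S(n),\bl\rangle$ satisfies the hypothesis of Lemma \ref{lem:ind} on the negative integers. By Lemma \ref{lem:S}, a $\bC[t]$-linear relation among the $\zeta^f_{\hS}(\bl)$ continues analytically to $\operatorname{Re}t<1/2$. It is therefore trivial.

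The identities \eqref{eq:main} for $w$ with a mark are independent, since each involves just one index with a mark. They reduce any relation to a relation among unmarked indices, so they form a basis.

The equivalence of (a) and (c) follows from \eqref{eq:main} and the independence just proved. The equivalence of (a) and (b) follows from Theorem \ref{main1} (1) and Lemma \ref{lem:ind}, applied to $F_{\bl}(N)=\zeta_{<N}(\bl)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{lem:ind}, $D(u)$ is the only element of $\fH^1$ with the same sums $\zeta_{<N}$ as $u$. In particular, $D$ is the identity on $\fH^1$.

Put $\bl=(l_1,\dots,l_s)$, and let $\mathrm{Li}_{\bk}(z):=\sum_{0<n_1<\dots<n_r}z^{n_r}n_1^{-k_1}\cdots n_r^{-k_r}$. Then $\zeta_{<N}(\bk,\bar l_s,\dots,\bar l_1)$ is the coefficient of $z^{N-1}$ in
\[
\frac{\mathrm{Li}_{\bk}(z)\,\mathrm{Li}_{\bl}(z)}{1-z}=\frac{\mathrm{Li}_{\bk\shuffle\bl}(z)}{1-z}.
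\]
This coefficient is $\zeta_{<N}(\bk\shuffle\bl)$, which proves \eqref{eq:sh}.

Let $\Delta\colon\cU\to\cU\mathbin{\widehat\otimes}\cU$ be the algebra homomorphism for which $A(u)$ and $B(v)$ are group-like. Its dual is a product $*$ on $\fM$ extending the harmonic product. Since $H_N$ is group-like, every $\zeta_{<N}$ is multiplicative, and hence so is $D$. Since \eqref{eq:y} is group-like, $\iota$ is multiplicative too. For an index $\bmm$, we conclude that
\[
(\iota(w)-D(w))*\bmm=\iota(w*\bmm)-D(w*\bmm)\in\fR.\qedhere
\]
\end{proof}

\section{Sandwiched cyclic sum formula for $t$-adic SMZVs}

\subsection{Preliminary}

As in the proofs in \cite{HO03,Kaw19}, we sum against the reciprocal of the difference of two summation variables. It is convenient to do this for an arbitrary sequence of points.

Let $x_0=0,x_1,\dots,x_{m+1}$ be distinct elements of a field of characteristic zero. Put $\bc:=\bk_1+\dots+\bk_r\in\fH^1$. For $0\le i\le j\le m$, put
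\[
U_{i,j}:=A(x_{i+1})\cdots A(x_j),\qquad F(i,j):=\langle U_{i,j},\bc\rangle\,\langle U_{0,i}U_{j,m},\bl\rangle .
\]

\begin{lem}\label{lem:tel}
With $H:=\prod_{i=1}^mB(x_{m+1}-x_i)A(x_i)$, we have
\[
\langle H,\CSF(\bk;\bl)\rangle=\sum_{0\le i<j\le m}F(i,j)\Bigl(\frac1{x_{j+1}-x_{i+1}}-\frac1{x_j-x_i}\Bigr).
\]
\end{lem}
\begin{proof}
Since $\bc$ is invariant under rotation, $\langle XX',\bc\rangle=\langle X'X,\bc\rangle$. So for $1\le i<j\le m$, the difference $F(i-1,j-1)-F(i,j)$ is the pairing of $\bc\otimes\bl$ with
\[
(1\otimes U_{0,i-1})\bigl(A(x_i)\otimes A(x_j)-A(x_j)\otimes A(x_i)\bigr)(U_{i,j-1}\otimes U_{j,m}).
\]
With $a_0:=1$, the middle factor divided by $x_j-x_i$ is
\[
\sum_{k,l\ge0}a_k\otimes a_l\Bigl(\sum_{h=1}^k-\sum_{h=1}^l\Bigr)x_i^{-h}x_j^{-(k+l+1-h)}.
\]
Hence the first line of the definition of $\CSF(\bk;\bl)$ contributes
\[
\sum_{1\le i<j\le m}\frac{F(i-1,j-1)-F(i,j)}{x_j-x_i}.
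\]
The two sums in the second line contribute
\[
-\sum_{j=1}^m\frac{F(0,j)}{x_j-x_0}+\sum_{i=1}^m\frac{F(i-1,m)}{x_{m+1}-x_i}.
\]
Collecting the coefficient of each $F(i,j)$ gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

\begin{proof}
Take $m=N-1$ and $x_i=i$ in Lemma \ref{lem:tel}. Every term on the right vanishes, so $\zeta_{<N}(\CSF(\bk;\bl))=0$. The first assertion follows from Theorems \ref{main2} and \ref{main1}.

Both sides of the second assertion are linear in $f$ and depend on finitely many coefficients of $f$. By the Vandermonde determinant, the series $\lambda^{-Y}$ $(\lambda=1,2,\dots)$ span $\bC[Y]/(Y^n)$ for every $n$. So we may assume that $f=\lambda^{-Y}$.

Put $L':=\lambda L$ and $m:=L+L'$, and take
\[
(x_0,\dots,x_{m+1})=(0,1,\dots,L,\ t-L',\dots,t-1,t).
\]
Then $H=P_L(t)Q_{L'}(t)$. By \eqref{eq:lim}, the left side of Lemma \ref{lem:tel} tends to $\zeta^f_{\hS}(\CSF(\bk;\bl))$ as $L\to\infty$. We have $x_{i+1}-x_i=1$ unless $i=L$, so the right side is
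\begin{equation}\label{eq:bd}
\begin{aligned}
&-\sum_{n=0}^{L-1}F(n,L)\Bigl(\frac1{L-n}+\frac1{L'+n+1-t}\Bigr)\\
&\qquad+\sum_{n=0}^{L'-1}F(L,m-n)\Bigl(\frac1{L'-n}+\frac1{L+n+1-t}\Bigr).
\end{aligned}
\end{equation}

Put $x=(n+1)/L$ in the first sum and $x=L'/(n+1)$ in the second. For the pairs $(i,j)$ occurring in either sum, \eqref{eq:asy} and Lemma \ref{lem:prod} give
\[
U_{i,j}=x^{-a_1}+\tO\Bigl(\frac1{n+1}\Bigr),\qquad
U_{0,i}U_{j,m}=Z_+(x/\lambda)^{a_1}Z_-+\tO\Bigl(\frac1{n+1}\Bigr),
\]
uniformly in $n$, with $L$ as the large parameter. The errors contribute $\tO(1/L)$ to \eqref{eq:bd}, because
\[
\sum_{n=0}^{L-1}\frac1{(n+1)(L-n)}=O\Bigl(\frac{\log L}L\Bigr).
\]
Moreover, $\langle x^{-a_1},\bc\rangle=\delta_{\bk}(-\log x)^r/(r-1)!$.

The main terms are Riemann sums in $n/L$ and $n/L'$. Their integrands have only logarithmic singularities at $0$, and are bounded at $1$ since $r\ge1$. So they converge to integrals, which in the variable $x$ are taken over $(0,1)$ and $(1,\infty)$. By \eqref{eq:gen}, the limit of \eqref{eq:bd} is $\delta_{\bk}\zeta^g_{\hS}(\bl)$ with
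\[
g(Y)=\frac{\lambda^{-Y}}{(r-1)!}\int_0^\infty(-\log x)^r\,x^Y\Bigl(\frac1{x-1}-\frac1{x+\lambda}\Bigr)dx .
\]
Euler's integrals give, as a principal value,
\[
\int_0^\infty x^s\Bigl(\frac1{x-1}-\frac1{x+\lambda}\Bigr)dx=\pi\,\frac{\lambda^s-\cos\pi s}{\sin\pi s}\qquad(|\operatorname{Re}s|<1).
\]
Put $s=Y-\varepsilon$, multiply by $r\lambda^{-Y}$ and take the coefficient of $\varepsilon^r$. The left side becomes $g(Y)$. Since $\lambda^{-Y}\lambda^{s}=f(\varepsilon)$, the right side becomes the expression in the theorem.
\end{proof}

\subsection{The star values}

We finish by deducing Theorem \ref{thm:HMO}. For $\bk$ of weight $k$, put
\[
W(\bk):=\sum_{i=1}^r\sum_{j=0}^{k_i-2}(j+1,\bk_i',k_i-j)^\star-\sum_{i=1}^r\sum_{j\ge0}(j+1,\bk_i)^\star t^j-k\cdot(k+1)\in\fH^1[[t]].
\]
The identities among indices in \cite[Section 6.2]{HMO21} show that $\iota(\CSF(\bk;\varnothing))-W(\bk)$ is a $\bZ$-linear combination of elements $W(\bmm)$, where $\bmm$ has weight $k$ and depth less than $r$. All such $\bmm$ have $\delta_{\bmm}=0$. By induction on the depth, Theorem \ref{main3} gives
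\[
\zeta^f_{\hS}(W(\bk))=\delta_{\bk}\,g(0)
\]
for every $f$. For $f=\sin(\pi Y)/\pi Y$, the number $g(0)$ is $r$ times the coefficient of $\varepsilon^r$ in $\pi\cot\pi\varepsilon-1/\varepsilon$. This equals $-(1+(-1)^{r+1})r\zeta(r+1)$. Since $r=k$ when $\delta_{\bk}=1$, we obtain Theorem \ref{thm:HMO}.

\end{document}
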